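\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[An elementary proof of Kawakita's theorem]{An elementary proof of Kawakita's theorem on minimal log discrepancies on a smooth surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawakita proved that the minimal log discrepancy on a smooth surface is computed by a weighted blow-up, and by nothing else when the pair is log canonical. We give a short proof in which differentiation replaces both inversion of adjunction and Zariski's subspace theorem. It shows moreover that, for a log canonical pair, any other divisor over the point misses the minimum by at least $1/6$.
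\end{abstract}

\maketitle

The minimal log discrepancy $\mld_P(X,\fa)$ of an $\bR$-ideal $\fa$ at a point $P$ of a smooth variety $X$ is an infimum over all divisors with centre $P$, and one would like to know in advance which of them can attain it. For surfaces the answer is the following theorem of Kawakita \cite[Theorem 1]{K17}. In this note we prove it directly from the definitions.

\begin{theorem}[Kawakita]\label{thm:main}
Consider an $\bR$-ideal $\fa$ on a smooth surface germ $P\in X$.
\begin{enumerate}
\item\label{itm:lc}
When $(X,\fa)$ is log canonical, all the divisors which compute $\mld_P(X,\fa)$ are obtained by weighted blow-ups.
\item\label{itm:nonlc}
When it is not, at least one of them is obtained by a weighted blow-up.
\end{enumerate}
\end{theorem}

The original proof attaches a weighted blow-up to a given divisor by means of Zariski's subspace theorem. It then locates the centre of the divisor on this blow-up, and applies inversion of adjunction to the weak transform of $\fa$. Ishii \cite{I21} carried the same proof over to positive characteristic. Han and Luo \cite{HL20} and Liu and Xie \cite{LX23} study these divisors through dual graphs, also on singular surfaces, the latter with Theorem \ref{thm:main} as an input.

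Our argument takes place in the local ring $\cO_{X,P}$ and uses no adjunction, weak transforms or dual graphs. It rests on one observation: the operator $x\,\partial/\partial x$ lowers the order of a function along a divisor $E$ by at most the log discrepancy of $E$ with respect to the coordinate axes. This provides both the choice of coordinates and the estimate that we need. The outcome is the next statement, from which the two parts of Theorem \ref{thm:main} follow at once.

\begin{theorem}\label{thm:gap}
Let $E$ be a divisor with centre $P$ over a smooth surface germ $P\in X$, and suppose that $E$ is not obtained by a weighted blow-up. Then there is a divisor $F$, obtained by a weighted blow-up at $P$, such that
\begin{align*}
a_E(X,\fa)\ge a_F(X,\fa)+1/6
\end{align*}
for every $\bR$-ideal $\fa$ with $a_F(X,\fa)\ge0$.
\end{theorem}

The ordinary cusp shows that the constant cannot be improved.

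\begin{example}\label{exl:cusp}
Take $\fa=(x^2+y^3)^{5/6}$ at the origin $P$ of $\bA^2=\Spec k[x,y]$. Then $\mld_P(\bA^2,\fa)=0$, and some divisor $E$ with centre $P$ and $a_E(\bA^2,\fa)=1/6$ is not obtained by a weighted blow-up.
\end{example}

\begin{remark}
Our $F$ is the divisor considered by Kawakita. We also owe to \cite{K17} the use of initial forms and of the inequality $1/p+1/q<1$ for coprime $p,q\ge2$. Ishii \cite[Theorem 1.1]{I24} pointed out that his proof compares $E$ with a divisor independent of $\fa$. The analogue of Theorem \ref{thm:main} for log canonical thresholds is older, and is due to Var\v{c}enko (see \cite[Theorem 6.40]{KSC04}) and to Favre and Jonsson \cite[Lemma 2.11]{FJ05}, who compare valuations in the valuative tree. Blum \cite{B16} showed, independently of Kawakita, that on a smooth surface a divisor computing a non-negative minimal log discrepancy also computes some log canonical threshold.
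\end{remark}

Here are our conventions, which agree with those of \cite{K17}. The ground field $k$ is algebraically closed of characteristic zero, and $P$ is a closed point of a smooth surface $X$. A divisor \textit{over} $X$ is a prime divisor $E$ on a normal surface $Y$ with a birational morphism to $X$. It is identified with its valuation $\ord_E$, and its \textit{centre} is the closure of its image in $X$. An $\bR$-\textit{ideal} is a finite formal product $\fa=\prod_j\fa_j^{r_j}$ of ideals with real exponents $r_j>0$. We put $\ord_E\fa=\sum_jr_j\ord_E\fa_j$, where $\ord_E\fa_j$ is the least order of a member of $\fa_j$, and define the \textit{log discrepancies}
\begin{align*}
a_E(X)=1+\ord_EK_{Y/X},\qquad a_E(X,\fa)=a_E(X)-\ord_E\fa.
\end{align*}
The pair $(X,\fa)$ is \textit{log canonical} if no $a_E(X,\fa)$ is negative. The infimum of $a_E(X,\fa)$ over the divisors with centre $P$ is denoted by $\mld_P(X,\fa)$; recall that it is $-\infty$ when the germ is not log canonical. A divisor $E$ with centre $P$ \textit{computes} $\mld_P(X,\fa)$ if $a_E(X,\fa)$ equals this infimum or is negative.

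Given a regular system of parameters $x,y$ in $\cO_{X,P}$ and positive integers $p,q$, assign the weight $pi+qj$ to $x^iy^j$, and let $\cI_n$ be the ideal generated by the monomials of weight at least $n$. The exceptional divisor $F$ of $\Proj_X\bigoplus_{n\ge0}\cI_n\to X$ is said to be \textit{obtained by a weighted blow-up}. Removing a common factor of the weights changes nothing, so we take $p,q$ coprime. All that we need is the standard description of $F$ (see \cite[6.38]{KSC04}): one has $a_F(X)=p+q$, and $\ord_Ff$ is the least weight $n$ occurring in the Taylor expansion of a non-zero $f\in\cO_{X,P}$. The sum of the terms of weight $n$ is the \textit{initial form} $\init f\in k[x,y]$, and $f-\init f\in\cI_{n+1}$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:gap}}]
Write $v=\ord_E$. For a regular system of parameters $x,y$ in $\cO_{X,P}$, put
\begin{align*}
\delta=a_E(X)-v(x)-v(y),\qquad\theta=x\,\partial/\partial x.
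\end{align*}
Every non-zero $f\in\cO_{X,P}$ satisfies
\begin{align*}
\frac{df}{f}\wedge\frac{dy}{y}=\frac{\theta f}{f}\cdot\frac{dx\wedge dy}{xy}.
\end{align*}
At the generic point of $E$, with uniformiser $t$, each factor on the left is an integer multiple of $dt/t$ plus a regular form. So the left-hand side has at most a simple pole along $E$. The last factor on the right has order $\delta-1$ by the definition of $a_E(X)$. Hence
\begin{align}\label{eqn:theta}
v(\theta f)\ge v(f)-\delta.
\end{align}

Taking $f=x$, we see that the integer $\delta$ is non-negative. We may therefore choose $x,y$ so that $v(x)+v(y)$ is maximal, with $v(x)\ge v(y)$. Write $v(x)=gp$ and $v(y)=gq$ with $p,q$ coprime positive integers. Let $F$ be the divisor given by the weights $p,q$ on $x,y$, and write $w=\ord_F$. Since $v\ge gn$ on $\cI_n$ for every $n$, we have
\begin{align}\label{eqn:lower}
v(f)\ge gw(f),\quad\text{with equality if $v(\init f)=gw(f)$.}
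\end{align}

We claim that in the other direction
\begin{align}\label{eqn:upper}
v(f)\le\Bigl(g+\frac{\delta}{pq}\Bigr)w(f).
\end{align}
Let $i_0<\cdots<i_m$ be the exponents of $x$ in the terms of $\init f$. They are congruent modulo $q$, so $mq\le i_m\le w(f)/p$. The operator $\theta-i_l$ multiplies $x^iy^j$ by $i-i_l$. Thus
\begin{align*}
h=(\theta-i_1)\cdots(\theta-i_m)f
\end{align*}
satisfies $w(h)=w(f)$, and $\init h$ consists of a single term. It follows from (\ref{eqn:lower}) that $v(h)=gw(f)$, and from (\ref{eqn:theta}) and $\delta\ge0$ that $v(h)\ge v(f)-m\delta$. This proves (\ref{eqn:upper}).

If $\delta=0$, then $v=gw$ by (\ref{eqn:lower}) and (\ref{eqn:upper}). If $q=1$, then every initial form is, up to a constant, a product of factors $y$ and $x+\lambda y^p$ with $\lambda\in k$. The maximality of $v(x)+v(y)$ forces $v(x+\lambda y^p)=gp$, so $v=gw$ on these factors, and hence everywhere by (\ref{eqn:lower}). Either case would give $E=F$, contrary to the hypothesis. Therefore $\delta\ge1$ and $p>q\ge2$.

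Now let $a_F(X,\fa)\ge0$, so that $w(\fa)\le p+q\le5pq/6$. Applying (\ref{eqn:upper}) to a member of each $\fa_j$ on which $w$ is least, we obtain
\begin{align*}
a_E(X,\fa)&\ge g(p+q)+\delta-\Bigl(g+\frac{\delta}{pq}\Bigr)w(\fa)\\
&=g\,a_F(X,\fa)+\delta\Bigl(1-\frac{w(\fa)}{pq}\Bigr)\ge a_F(X,\fa)+\frac16.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Let $E$ compute $\mld_P(X,\fa)$; in (\ref{itm:nonlc}) such a divisor exists because $\mld_P(X,\fa)=-\infty$. Suppose that $E$ is not obtained by a weighted blow-up, and take $F$ from Theorem \ref{thm:gap}. In (\ref{itm:lc}) we get $0\le a_F(X,\fa)<a_E(X,\fa)$, which is absurd. In (\ref{itm:nonlc}) the inequality $a_E(X,\fa)<0$ forces $a_F(X,\fa)<0$, so $F$ computes $\mld_P(X,\fa)$.
\end{proof}

\begin{remark}
The estimate (\ref{eqn:upper}) does the work that inversion of adjunction does in \cite{K17}. It is a weighted form of the Izumi-type inequality $\ord_Ef\le a_E(X)\ord_Pf$, which goes back to Tougeron (see \cite[Section 5]{JM12}). The facts that $\delta\ge0$, and that $\delta=0$ only for a monomial valuation, are well known \cite[Corollary 5.4]{JM12}. So is the general idea of measuring the effect of derivatives on a valuation, for instance in the theory of key polynomials \cite{HOS07}. None of these results is used above. Our contribution is the derivation of (\ref{eqn:upper}) from the operators $\theta-i$, and the resulting proof of the theorems.

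The characteristic enters when we assert that the coefficient $\prod_{l\ge1}(i_0-i_l)$ appearing in $\init h$ is non-zero. Thus we recover the whole of \cite[Theorem 1]{K17}, but not its extension \cite{I21} to positive characteristic.
\end{remark}

\begin{proof}[Proof of Example \textup{\ref{exl:cusp}}]
Let $C$ be the curve defined by $f=x^2+y^3$. Three point blow-ups give a log resolution of $C$, with exceptional divisors $E_1,E_2,E_3$ in order of appearance. The values of $a_{E_i}(\bA^2)$ are $2,3,5$, those of $\ord_{E_i}f$ are $2,3,6$, and those of $\ord_{E_i}\fm$ are $1,1,2$, where $\fm=(x,y)$. So $C,E_1,E_2,E_3$ have log discrepancies $1/6,1/3,1/2,0$ with respect to $(\bA^2,\fa)$, and $\mld_P(\bA^2,\fa)=0$.

The strict transform of $C$ meets $E_3$ transversally at one point, away from $E_1$ and $E_2$. Blowing up this point produces a divisor $E$ with
\begin{align*}
a_E(\bA^2)=6,\qquad\ord_Ef=7,\qquad\ord_E\fm=2.
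\end{align*}
In particular $a_E(\bA^2,\fa)=6-35/6=1/6$. If $E$ were obtained by a weighted blow-up with coprime weights $p\ge q$, then we would have $p+q=6$ and $q=2$, which is impossible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B16}
H. Blum,
On divisors computing MLD's and LCT's,
arXiv:1605.09662
\bibitem{FJ05}
C. Favre and M. Jonsson,
Valuations and multiplier ideals,
J. Amer.\ Math.\ Soc.\ \textbf{18}, No.\ 3, 655-684 (2005)
\bibitem{HL20}
J. Han and Y. Luo,
On boundedness of divisors computing minimal log discrepancies for surfaces,
arXiv:2005.09626
\bibitem{HOS07}
F. J. Herrera Govantes, M. A. Olalla Acosta and M. Spivakovsky,
Valuations in algebraic field extensions,
J. Algebra \textbf{312} (2007), arXiv:math/0605193
\bibitem{I21}
S. Ishii,
The minimal log discrepancies on a smooth surface in positive characteristic,
Math.\ Z. \textbf{297}, No.\ 1-2 (2021), arXiv:1905.12792
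\bibitem{I24}
S. Ishii,
A bound of the number of weighted blow-ups to compute the minimal log discrepancy for smooth 3-folds,
Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{176}, No.\ 3 (2024), arXiv:2105.11945
\bibitem{JM12}
M. Jonsson and M. Musta\c{t}\u{a},
Valuations and asymptotic invariants for sequences of ideals,
Ann.\ Inst.\ Fourier \textbf{62}, No.\ 6 (2012), arXiv:1011.3699
\bibitem{K17}
M. Kawakita,
Divisors computing the minimal log discrepancy on a smooth surface,
Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{163}, No.\ 1 (2017), arXiv:1606.01611
\bibitem{KSC04}
J. Koll\'ar, K. Smith and A. Corti,
\textit{Rational and nearly rational varieties},
Cambridge Studies in Advanced Mathematics \textbf{92}, Cambridge University Press (2004)
\bibitem{LX23}
J. Liu and L. Xie,
Divisors computing minimal log discrepancies on lc surfaces,
Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{175}, No.\ 1 (2023), arXiv:2101.00138
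\end{thebibliography}
\end{document}
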